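\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,bm}
\usepackage[noadjust]{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mat}[1]{\mathbf{#1}}

\begin{document}

\title{On MMSE Properties and the Limits of Gaussian Optimality in MIMO Gaussian Broadcast Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity region of the MIMO Gaussian broadcast channel (BC) has a log-determinant formula when all messages are private, when there are two receivers, and when there is a single message. We show that this list is complete, with one possible exception: three receivers with a common message and private messages. For every other assignment of messages to receivers, no finite formula built from arithmetic, logarithms and optimization over matrices describes the capacity region.

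The main step concerns a parallel channel with three receivers, three subchannels and two messages. We prove that a rescaled section of its capacity region converges to an explicit polygon with infinitely many corners. The $k$th corner is achieved by transmitting on one subchannel the $k$th Hermite polynomial of the signal on another. Superposition coding with Gaussian inputs, over any number of letters, can attain an arbitrarily small fraction of the optimal rate on this section. The converse rests on a new dimension-free property of the minimum mean-square error (MMSE) of a signal coupled to a nearly Gaussian vector.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the real multiple-input multiple-output (MIMO) Gaussian broadcast channel (BC)
\begin{equation}\label{eq:model}
\bm Y_j=\mat H_j\bm X+\bm N_j,\qquad j=1,\ldots,K,
\end{equation}
where the $d\times d$ matrices $\mat H_j$ are fixed and known to all terminals and the noise vectors are standard Gaussian. A code of length $n$ must satisfy $\frac1n\sum_{i=1}^n\E\{\bm X[i]\bm X[i]^\T\}\preceq\mat I$. Any positive definite covariance constraint can be brought to this form.

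Gaussian inputs are optimal for this channel in several important settings. Weingarten, Steinberg and Shamai \cite{WSS} proved this for any number of private messages, and Geng and Nair \cite{GN} for two receivers with private and common messages. For messages shared by groups of receivers, the known results assume additional structure. They cover degraded compound channels \cite{WLSSV,ChongLiang}, and parallel channels in which only one receiver requires more than the common message \cite{DiggaviTse}. In all these cases the region is a union, over finitely many covariance matrices, of sets bounded by log-determinants.

Estimation theory offers an explanation. By the I-MMSE relationship \cite{GSV}, mutual information is an integral of the minimum mean-square error (MMSE), and the MMSE of an arbitrary input crosses that of a Gaussian input at most once \cite{GWSV}. Bustin, Payar\'o, Palomar and Shamai \cite{BPPS} extended this ``single crossing point'' property to parallel MIMO channels. They used it to replace an arbitrary input by a Gaussian one in the converse for the degraded compound parallel BC, and asked whether the property extends to general channels. Behind this lies the question that we address here: how far beyond the known cases does the capacity region have a Gaussian description?

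Some limits of Gaussian signaling are known in other models. Abbe and Zheng \cite{AbbeZheng} introduced Hermite perturbations and showed that they can improve on Gaussian inputs in a fading BC. Liu \cite{Liu} used related perturbations for the Z-interference channel without power control. Number-theoretic alignment is useful for compound BCs with many states \cite{GJW,MaddahAli}, and it makes the degrees of freedom of interference channels discontinuous \cite{EO,WSV}. For three receivers and two degraded message sets \cite{NairElGamal}, Nair and Yazdanpanah \cite{NY} showed that superposition coding is suboptimal on a product of erasure channels. To our knowledge, Gaussian optimality for the corresponding channel (\ref{eq:model}) has remained open.

Improving on one Gaussian scheme leaves open that a more elaborate one is optimal. We therefore work with a notion that does not refer to any scheme.

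\begin{dfn}\label{dfn:definable}
A subset of a Euclidean space is \emph{definable} if it can be obtained from sets of the form $\{x: p(x_1,\ldots,x_r,e^{x_1},\ldots,e^{x_r})>0\}$, with $p$ a real polynomial, by finitely many unions, complements and coordinate projections. A function is definable if its graph is.
\end{dfn}

\begin{dfn}\label{dfn:closed}
A \emph{message family} $\M$ is a collection of nonempty sets of receivers which together contain all $K$ receivers. For each $S\in\M$ there is an independent message that every receiver in $S$ must decode. The family has a \emph{closed-form region} if, for every $d$, the set of all $(\mat H_1,\ldots,\mat H_K,(R_S)_{S\in\M})$ for which the rates lie in the capacity region is definable.
\end{dfn}

Projections and complements express the quantifiers ``there exists'' and ``for all''. Hence definability is preserved by unions and intersections over matrices, suprema, limits, closures and convex hulls. In particular, any finite system of mutual information inequalities yields a closed form when it is evaluated over jointly Gaussian variables of bounded dimension, with or without time sharing and power control.

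Our main conclusion (Theorem \ref{thm:class}) is that the families treated in \cite{WSS} and \cite{GN}, and the family with a single message, are the only ones with a closed-form region. One case is left undecided: three receivers with a message common to all and private messages.

The proof has three parts. In Section \ref{sec:mmse} we derive an MMSE property that survives without degradedness. In Section \ref{sec:three} we use it to compute exactly a limiting section of the capacity region of a three-receiver parallel channel. This channel is the compound parallel BC of \cite{BPPS} with the ordering assumption removed, and the section has infinitely many corners. Section \ref{sec:four} treats a common message with four receivers, by an arithmetic argument in the spirit of \cite{EO}. Section \ref{sec:class} combines these results.

\emph{Notation:} Logarithms are natural and $C(x)=\frac12\log(1+x)$. The standard Gaussian law on $\R^n$ is $\gamma$. The symbols $\bm N,\bm N'$ denote standard Gaussian vectors independent of each other and of everything else. We write $\mmse(\bm B|V)=\E\|\bm B-\E\{\bm B|V\}\|^2$, and $D(\bm Z|U\,\|\,\gamma)$ for the relative entropy of $P_{\bm Z|U}$ with respect to $\gamma$, averaged over $U$. For a random vector $\bm Z$ and $t\in[0,1]$,
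\begin{equation}\label{eq:Zt}
\bm Z_t=\sqrt t\,\bm Z+\sqrt{1-t}\,\bm N .
\end{equation}

\section{The MMSE of a Signal Coupled to a Nearly Gaussian Vector}\label{sec:mmse}

\subsection{Preliminaries and the Gaussian Case}

Let $\bm B$ have finite second moment, let $V$ be side information, and let $\bm O=\sqrt{\snr}\,\bm B+\bm N'$. The I-MMSE relationship \cite{GSV} and the monotonicity of the MMSE give
\begin{equation}\label{eq:immse}
\frac{\snr}{2}\,\mmse(\bm B|V,\bm O)\le I(\bm B;\bm O|V)\le\frac{\snr}{2}\,\mmse(\bm B|V).
\end{equation}
For a fixed law of $(\bm B,V)$, the low-$\snr$ expansion in \cite{GSV} and dominated convergence give
\begin{equation}\label{eq:lowsnr}
I(\bm B;\bm O|V)=\frac{\snr}{2}\,\mmse(\bm B|V)+o(\snr).
\end{equation}

Let $G$ be a standard Gaussian variable and let $\psi_0,\psi_1,\ldots$ be the orthonormal Hermite polynomials. They satisfy $\E\{\psi_k(G)|G_t\}=t^{k/2}\psi_k(G_t)$. Thus, for $B=\sum_k\sqrt{w_k}\,\psi_k(G)$,
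\begin{equation}\label{eq:hermite}
\mmse(B|G_t)=\E\{B^2\}-\sum_k w_kt^k .
\end{equation}
A signal that is jointly Gaussian with $G$ produces only the powers $k=0$ and $k=1$.

\subsection{A Dimension-Free Extension}

In a converse proof we only know that a channel output $\bm Z\in\R^n$ has small relative entropy \emph{per dimension} with respect to $\gamma$. This does not preserve (\ref{eq:hermite}). For example, if $\bm B=\pm(1,\ldots,1)$ with the sign of the first coordinate of $\bm Z$, then the entire MMSE curve depends on the law of that one coordinate. Such a signal, however, carries little information. The next theorem shows that the two consequences of (\ref{eq:hermite}) that a converse needs remain valid.

\begin{thm}\label{thm:mmse}
Let $(\bm Z,\bm B,U)$ be arbitrarily distributed, with $\bm Z\in\R^n$, $\E\|\bm B\|^2\le P$ and $D=D(\bm Z|U\,\|\,\gamma)<\infty$. For every integer $m\ge2$ there is a polynomial $q(t)=\sum_{k=0}^m w_kt^k$, with $w_k\ge0$ and $q(1)\le P$, such that for all $t\in\{0,\frac1m,\ldots,\frac{m-1}m\}$ and all $\snr>0$,
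\begin{align}
\mmse(\bm B|\bm Z_t,U)&\ge P-q(t),\label{eq:lower}\\
I(\bm B;\sqrt{\snr}\,\bm B+\bm N'|\bm Z_t,U)&\le\frac{\snr}{2}\left(P-q(t)+\frac{9P}{m(1-t)^3}\right)+m^{2m}D .\label{eq:upper}
\end{align}
\end{thm}

\begin{IEEEproof}
We split $\bm Z$ into $m$ nearly independent pieces. If they were exactly independent, we could apply the orthogonal decomposition of Hoeffding and Efron--Stein \cite{EfronStein}, as is done for partial sums in \cite{DKS}. To recover exact independence we place the pieces in an array and select one entry from each row at random. The array is provided by the following lemma. Its construction, by repeated conditionally independent copying, is familiar from \cite{ZhangYeung,Szegedy}.

\begin{lem}\label{lem:array}
Suppose that the law of $V=(V_1,\ldots,V_m)$ given $U$ has average relative entropy $D$ with respect to a product probability measure. For every $L\ge2$ there is an array $(V_i^l)_{i\le m,\,l\le L}$ with $V_i^1=V_i$ such that:
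\begin{enumerate}
\item given $U$, its law is invariant under permutations of the entries within any row $i$;
\item $I(V;V^*|U)\le L^mD$, where $V^*=(V_i^l)_{i\le m,\,l\ge2}$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
See Appendix \ref{app:array}.
\end{IEEEproof}

\subsubsection{Splitting}
Let $\bm N_1,\ldots,\bm N_m$ be fresh independent standard Gaussian vectors with average $\bar{\bm N}$, and put
\[
V_i=\frac{\bm Z}{m}+\frac{\bm N_i-\bar{\bm N}}{\sqrt m}.
\]
If $\bm Z$ had law $\gamma$, the $V_i$ would be independent with law $\mathcal N(\bm0,\mat I/m)$. Since $\bm Z=\sum_iV_i$, the relative entropy of $V$ given $U$ with respect to this product measure is $D$.

Let $S\subset\{1,\ldots,m\}$ have $tm$ elements. The sum $\sum_{i\in S}V_i$ equals $t\bm Z$ plus independent Gaussian noise of covariance $t(1-t)\mat I$, so it is a version of $\sqrt t\,\bm Z_t$. The differences $V_i-V_{i'}$ with $i,i'\in S$ are independent of this sum jointly with $(\bm Z,\bm B,U)$. We may therefore replace $\bm Z_t$ by $V_S=(V_i)_{i\in S}$ in (\ref{eq:lower}) and (\ref{eq:upper}), for any such $S$.

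Apply Lemma \ref{lem:array} with $L=m^2$, taking $V^*$ conditionally independent of $\bm B$ given $(V,U)$. Write $F=f(V,U)=\E\{\bm B|V,U\}$. For $\ell\in\{1,\ldots,L\}^m$ define
\[
F(\ell)=f(V_1^{\ell_1},\ldots,V_m^{\ell_m},U),
\]
and let $F_S(\ell)$ be the average of $F(\ell')$ over all $\ell'$ that agree with $\ell$ on $S$.

Let $\ell$ be uniform and independent of the array and of $U$. Given these, $F(\ell)$ is a function of the $m$ independent variables $\ell_1,\ldots,\ell_m$. It is therefore a sum of orthogonal components indexed by the sets $T\subset\{1,\ldots,m\}$, and $F_S(\ell)$ is the sum of those with $T\subset S$ \cite{EfronStein}. Denoting their mean squared norms by $v_T$,
\begin{equation}\label{eq:ES}
\E\|F_S(\ell)\|^2=\sum_{T\subset S}v_T,\qquad \sum_Tv_T=\E\|F\|^2\le\E\|\bm B\|^2 .
\end{equation}

\subsubsection{Lower bound on the MMSE}
Given $U$, the selected entries $(V_i^{\ell_i})_{i\le m}$ have the law of $V$. Moreover, $F_S(\ell)$ is the conditional expectation of $F(\ell)$ given $U$, the array and $(\ell_i)_{i\in S}$, and these determine the selected entries in the rows of $S$. Hence $\E\|F_S(\ell)\|^2\ge\E\|\E\{F|V_S,U\}\|^2$, that is,
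\begin{equation}\label{eq:lowerS}
\mmse(\bm B|V_S,U)\ge\E\|\bm B\|^2-\sum_{T\subset S}v_T .
\end{equation}

\subsubsection{Upper bound on the mutual information}
Let $\bm1=(1,\ldots,1)$, so that $F(\bm 1)=F$. By the invariance of the array and (\ref{eq:ES}),
\begin{equation}\label{eq:FS}
\E\|F-F_S(\bm1)\|^2=\E\|F\|^2-\sum_{T\subset S}v_T .
\end{equation}
Let $\tilde F$ be the average of $F(\ell')$ over those $\ell'$ with $\ell'_i=1$ for $i\in S$ and $\ell'_i\ge2$ for $i\notin S$. It is a function of $(V_S,V^*,U)$. It omits at most a fraction $m/L=1/m$ of the terms in $F_S(\bm1)$, and each term has mean square at most $P$. Thus $\E\|\tilde F-F_S(\bm1)\|^2\le4P/m^2$. Since $\bm B-F$ is orthogonal to every function of the array and $U$, (\ref{eq:FS}) and the triangle inequality give
\[
\E\|\bm B-\tilde F\|^2\le\E\|\bm B\|^2-\sum_{T\subset S}v_T+\frac{8P}{m}.
\]
Also, $I(\bm B;V^*|V_S,U)\le I(\bm B,V;V^*|U)=I(V;V^*|U)\le m^{2m}D$. With $\bm O=\sqrt{\snr}\,\bm B+\bm N'$, we conclude from (\ref{eq:immse}) that
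\begin{align}
I(\bm B;\bm O|V_S,U)&\le I(\bm B;V^*|V_S,U)+I(\bm B;\bm O|V_S,V^*,U)\nonumber\\
&\le m^{2m}D+\frac{\snr}{2}\Bigl(\E\|\bm B\|^2-\sum_{T\subset S}v_T+\frac{8P}{m}\Bigr).\label{eq:upperS}
\end{align}

\subsubsection{Averaging}
Let $w_k=\sum_{|T|=k}v_T$ for $k\ge1$ and $w_0=v_\emptyset+P-\E\|\bm B\|^2$. Then $q(1)\le P$. The average of $\E\|\bm B\|^2-\sum_{T\subset S}v_T$ over all $S$ of size $tm$ is $P-\sum_kw_kp_k$, where $p_k=\binom{tm}{k}/\binom mk$.

The numbers $p_k$ and $t^k$ are the probabilities that $k$ samples from $\{1,\ldots,m\}$, drawn without and with replacement respectively, all lie in $S$. A union bound over repeated samples shows that
\[
0\le t^k-p_k\le\binom k2\frac{t^{k-1}}{m}\le\frac1{m(1-t)^3}.
\]
Averaging (\ref{eq:lowerS}) and (\ref{eq:upperS}) over $S$ now gives (\ref{eq:lower}) and (\ref{eq:upper}).
\end{IEEEproof}

\section{The Parallel Gaussian BC with Three Receivers}\label{sec:three}

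\subsection{A Boundary with Infinitely Many Corners}

In this section the receivers are numbered $0,1,2$. Receiver $0$ requires a message $W_0$ of rate $R_0$, and receivers $1$ and $2$ both require a message $W_1$ of rate $R_1$. Each of receivers $1$ and $2$ may or may not also require $W_0$; the results hold in all four cases. If neither does, we have a compound BC. If both do, we have two degraded message sets.

Fix $0<a_1<a_0$ and let $t_j=a_j/(1+a_j)$. For $u\in(0,1)$ and small $\eps>0$, consider the parallel channel with input $\bm X=(A,B,T)$ and
\begin{equation}\label{eq:channel}
\mat H_0^2=\mathbf{Diag}(a_0,\eps^2,0),\qquad
\mat H_1^2=\mathbf{Diag}(a_1,\eps,c),\qquad
\mat H_2^2=\mathbf{Diag}(a_2,0,0),
\end{equation}
where $a_2=1/\eps$ and $c>0$ is determined by
\begin{equation}\label{eq:c}
C(a_1)+C(c)+(1-u)\frac\eps2=C(a_2).
\end{equation}
We examine the section of the capacity region on which $R_0+R_1=C(a_2)$, and denote by $R(\eps,u)$ the largest $R_0$ on it.

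On this section receiver $2$ forces the first subchannel to look nearly Gaussian. By (\ref{eq:c}), receiver $1$ needs a fraction $1-u$ of the capacity of the second subchannel, so $B$ must be hard to predict from its observation of $A$. Receiver $0$ benefits when $B$ is easy to predict from its own, better, observation of $A$.

Let $\Pi$ be the continuous function on $[0,1]$ with $\Pi(0)=0$ that interpolates linearly between the points
\begin{equation}\label{eq:corners}
(t_1^k,\,t_0^k),\qquad k=0,1,2,\ldots
\end{equation}
These points lie on the graph of $u^\kappa$ with $\kappa=\log t_0/\log t_1\in(0,1)$. Hence $\Pi$ is increasing and concave, and it has a corner at every $t_1^k$ with $k\ge1$. We set $\Pi(u)=1$ for $u>1$.

\begin{thm}\label{thm:polygon}
For every $u\in(0,1)$,
\begin{equation}\label{eq:polygon}
\lim_{\eps\to0}\frac{2R(\eps,u)}{\eps^2}=\frac{\Pi(u)}{1-t_0}.
\end{equation}
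\end{thm}

\begin{IEEEproof}
In the direct part receivers $1$ and $2$ decode both messages. In the converse we only use that they decode $W_1$.

\subsubsection{Achievability}
Superposition coding \cite[Ch.~5 and 8]{EGK} achieves all pairs with
\begin{equation}\label{eq:sc}
R_0\le I(W;\bm Y_0),\qquad R_1\le I(\bm X;\bm Y_j|W),\qquad R_0+R_1\le I(\bm X;\bm Y_j),\quad j=1,2,
\end{equation}
for any $(W,\bm X)$ with $\E\{\bm X\bm X^\T\}\preceq\mat I$.

Fix $u'\in(0,u)$ and $t'\in(0,t_0)$. Choose $k\ge0$ and $w\in[0,1]$ such that $q(t)=wt^k+(1-w)t^{k+1}$ satisfies $q(t_1)=u'$. Then $q(t_0)=\Pi(u')$. Fix $0<r<q(t')/(1-t_0)$ and put $\eta=r\eps^2$. Let $G,G',T$ be independent standard Gaussian variables, let $\zeta$ be an independent uniform sign, and take
\begin{equation}\label{eq:input}
W=(G',\zeta),\qquad A=\sqrt\eta\,G'+\sqrt{1-\eta}\,G,\qquad B=\zeta\bigl(\sqrt w\,\psi_k(G)+\sqrt{1-w}\,\psi_{k+1}(G)\bigr).
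\end{equation}
Then $\E\{\bm X\bm X^\T\}=\mat I$. We verify (\ref{eq:sc}) for $R_0=-\frac12\log(1-\eta)$, $R_1=C(a_2)-R_0$ and all small $\eps$. Let $O_j$ be the output of the second subchannel at receiver $j$.

At receiver $2$, $I(\bm X;\bm Y_2)=C(a_2)$ and $I(\bm X;\bm Y_2|W)=C((1-\eta)a_2)\ge C(a_2)-R_0$.

At receiver $1$, the first output given $W$ is a degraded version of $G_{t_1}$. By (\ref{eq:lowsnr}), (\ref{eq:hermite}) and (\ref{eq:c}),
\[
I(\bm X;\bm Y_1|W)\ge C((1-\eta)a_1)+C(c)+I(B;O_1|G_{t_1},\zeta)=C(a_2)+(u-u')\frac\eps2+o(\eps).
\]
This exceeds $R_0+R_1$, so both constraints of receiver $1$ hold.

At receiver $0$, the first output carries at least $t_0\eta/2$ nats about $G'$. Given $G'$, it can be degraded to $G_{t'}$ once $\eps$ is small. Since $\E\{B|G_{t'}\}=0$, (\ref{eq:lowsnr}) and (\ref{eq:hermite}) give
\[
I(W;\bm Y_0)\ge\frac{t_0\eta}{2}+I(B;O_0|G_{t'})-I(B;O_0|G_{t'},\zeta)=\frac{\eps^2}{2}\bigl(t_0r+q(t')+o(1)\bigr).
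\]
By the choice of $r$, this exceeds $R_0=r\eps^2/2+o(\eps^2)$. Thus $\liminf 2R(\eps,u)/\eps^2\ge r$. It remains to let $r$ increase to its bound, $t'\to t_0$ and $u'\to u$.

\subsubsection{Converse}
Fix $\eps$ and an achievable pair with $R_0+R_1=C(a_2)$. Take a code of length $n$ and let $W=W_0$. By Fano's inequality, for $n$ large enough,
\begin{equation}\label{eq:fano}
nR_0\le I(W;\bm Y_0^n)+n\eps^3,\qquad nR_1\le I(\bm X^n;\bm Y_j^n|W)+n\eps^3,\quad j=1,2 .
\end{equation}
Below, the constants in $O(\cdot)$ depend only on $a_0$ and $a_1$, and those in $O_m(\cdot)$ also on $m$. None depends on $n$ or on the code.

Let $\bm A,\bm B\in\R^n$ be the inputs of the first two subchannels, and let $\bm O_0=\eps\bm B+\bm N'$ and $\bm O_1$ be the second outputs of receivers $0$ and $1$, with independent noises. Let $\bm Z$ be the first output of receiver $2$ divided by $\sqrt{1+a_2}$, so that $\E\|\bm Z\|^2\le n$. Up to scaling, the first output of receiver $j$ may be taken to be $\bm Z_{\tau_j}$, where $\tau_j=(1+\eps)t_j$ for $j=0,1$ and $\tau_2=1$. Define $\Delta(t)=h(\bm N)-h(\bm Z_t|W)$. Then
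\begin{equation}\label{eq:Delta}
I(\bm A;\bm Z_{\tau_j}|W)=nC(a_j)-\Delta(\tau_j),\qquad \Delta(t)\le t\Delta(1).
\end{equation}
The inequality is the entropy power inequality in the form $h(\bm Z_t)\ge t\,h(\bm Z)+(1-t)h(\bm N)$ \cite{DCT}, applied for each value of $W$.

For receiver $2$, (\ref{eq:fano}) and (\ref{eq:Delta}) give
\begin{equation}\label{eq:rx2}
\Delta(1)\le n(R_0+\eps^3).
\end{equation}

Let $U=(W,\bm O_0)$. For receiver $0$, the left side of (\ref{eq:immse}) gives
\begin{align*}
I(W;\bm Y_0^n)&=I(\bm X^n;\bm Y_0^n)-I(\bm A;\bm Z_{\tau_0}|W)-I(\bm B;\bm O_0|\bm Z_{\tau_0},W)\\
&\le\Delta(\tau_0)+\frac{\eps^2}{2}\bigl(n-\mmse(\bm B|\bm Z_{\tau_0},U)\bigr),
\end{align*}
where we used $I(\bm X^n;\bm Y_0^n)\le nC(a_0)+n\eps^2/2$. Together with (\ref{eq:Delta}) and (\ref{eq:rx2}), this yields
\begin{equation}\label{eq:rx0}
(1-\tau_0)\frac{2R_0}{\eps^2}\le1-\frac1n\mmse(\bm B|\bm Z_{\tau_0},U)+O(\eps).
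\end{equation}
In particular $R_0=O(\eps^2)$. Since $I(\bm Z;\bm O_0|W)\le I(\bm B;\bm O_0|W)\le n\eps^2/2$, it follows that
\begin{equation}\label{eq:D}
D(\bm Z|U\,\|\,\gamma)\le\Delta(1)+I(\bm Z;\bm O_0|W)=O(n\eps^2).
\end{equation}

For receiver $1$, revealing $\bm O_0$ costs at most $n\eps^2/2$ nats, so
\[
I(\bm X^n;\bm Y_1^n|W)\le nC(a_1)+nC(c)+\frac{n\eps^2}{2}+I(\bm B;\bm O_1|\bm Z_{\tau_1},U).
\]
By (\ref{eq:c}), (\ref{eq:fano}) and $R_1=C(a_2)-O(\eps^2)$,
\begin{equation}\label{eq:rx1}
I(\bm B;\bm O_1|\bm Z_{\tau_1},U)\ge\frac{n\eps}{2}\bigl(1-u-O(\eps)\bigr).
\end{equation}

We now apply Theorem \ref{thm:mmse} with $P=n$, $\snr=\eps$ and a fixed $m\ge2/(1-t_0)$. Put $t^+=(\lfloor mt_0\rfloor+1)/m$ and $t^-=\lfloor mt_1\rfloor/m$. For small $\eps$ we have $\tau_0\le t^+<1$ and $\tau_1\ge t^-$. By degradedness, (\ref{eq:rx0}) remains true with $t^+$ in the conditioning, and (\ref{eq:rx1}) with $t^-$. Writing $\bar q=q/n$, we obtain from (\ref{eq:lower}), (\ref{eq:upper}) and (\ref{eq:D})
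\begin{equation}\label{eq:two}
(1-\tau_0)\frac{2R_0}{\eps^2}\le\bar q(t^+)+O(\eps),\qquad \bar q(t^-)\le u+O(1/m)+O_m(\eps).
\end{equation}

The coefficients of $\bar q$ are nonnegative and sum to at most $1$. Hence $\bar q'(t)\le(1-t)^{-2}$, and we may replace $t^+,t^-$ by $t_0,t_1$ in (\ref{eq:two}) at a cost of $O(1/m)$. For the same reason, $(\bar q(t_1),\bar q(t_0))$ is a convex combination of the origin and the points (\ref{eq:corners}). By concavity, $\bar q(t_0)\le\Pi(\bar q(t_1))$. Therefore
\[
(1-t_0)\limsup_{\eps\to0}\frac{2R(\eps,u)}{\eps^2}\le\Pi\bigl(u+O(1/m)\bigr)+O(1/m).
\]
Letting $m\to\infty$ completes the proof.
\end{IEEEproof}

\subsection{Application: The Loss of Gaussian Inputs}

Let $R_G(\eps,u)$ be the largest $R_0$ on the same section that is obtained from the closure of (\ref{eq:sc}), applied to any number $n$ of channel uses, when $\bm X^n$ is Gaussian given $W$. The conditional mean and covariance may depend on $W$ in any way. This includes time sharing, power control and Gaussian mixtures.

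\begin{cor}\label{cor:loss}
For every $k\ge1$ and $u=t_1^k$,
\[
\limsup_{\eps\to0}\frac{R_G(\eps,u)}{R(\eps,u)}\le\frac{a_0}{a_1}\Bigl(\frac{t_1}{t_0}\Bigr)^k .
\]
The right side tends to zero as $k\to\infty$.
\end{cor}

\begin{IEEEproof}
Such rates satisfy (\ref{eq:fano}), and hence (\ref{eq:rx0}) and (\ref{eq:rx1}). Given $U$, the pair $(\bm A,\bm B)$ is Gaussian. Let $\bm\Sigma$ be the conditional covariance of $\bm A$, let $\mat K$ be the conditional cross-covariance of $\bm B$ and $\bm A$, and put $e_j=\mmse(\bm B|\bm Z_{\tau_j},U)$. Then
\[
n-e_j=\bigl(n-\mmse(\bm B|U)\bigr)+\E\,\Tr\bigl(\mat K(\bm\Sigma+a_j^{-1}\mat I)^{-1}\mat K^\T\bigr).
\]
The first term is nonnegative, and $(\bm\Sigma+a_0^{-1}\mat I)^{-1}\preceq\frac{a_0}{a_1}(\bm\Sigma+a_1^{-1}\mat I)^{-1}$. Thus $n-e_0\le\frac{a_0}{a_1}(n-e_1)$. By (\ref{eq:rx1}) and (\ref{eq:immse}), $n-e_1\le n(u+O(\eps))$. Now (\ref{eq:rx0}) gives $(1-t_0)\limsup2R_G/\eps^2\le a_0u/a_1$, and the claim follows from (\ref{eq:polygon}).
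\end{IEEEproof}

\section{The MIMO Gaussian BC with a Common Message and Four Receivers}\label{sec:four}

We next consider a message of rate $R_0$ for all of four receivers and a private message of rate $R_1$ for receiver $1$. The input is $\bm X=(A,B,T_1,T_2,T_3)$ and $\mat H_j=g\mat L_j$, where $g$ is large, $\theta>1$ and, omitting zero rows,
\begin{equation}\label{eq:four}
\begin{aligned}
\mat L_1\bm X&=(A+\theta B,\,T_1,\,T_2,\,T_3), &\mat L_2\bm X&=(A,\,T_2,\,T_3),\\
\mat L_3\bm X&=(B,\,T_1,\,T_3), &\mat L_4\bm X&=(A+B,\,T_1,\,T_2).
\end{aligned}
\end{equation}
Let $\Theta$ be the set of $\theta>1$ such that, for every small $\delta>0$, the pair
\begin{equation}\label{eq:dof}
(R_0,R_1)=\bigl((\tfrac52-\delta)\log g,\ (1-\delta)\log g\bigr)
\end{equation}
is achievable for all large $g$. The following theorem adapts to the BC the contrast between rational and irrational gains found by Etkin and Ordentlich \cite{EO}.

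\begin{thm}\label{thm:four}
The set $\Theta$ contains every quadratic irrational $\theta>1$ and contains no integer.
\end{thm}

\begin{IEEEproof}
Let $\theta$ be a quadratic irrational, and let $Q=\lfloor\sqrt g\rfloor$. Take $\bm X=\bm W+(A',B',0,0,0)$ with independent terms. Here $\bm W$ is uniform on $[-\frac12,\frac12]^5$, and $A',B'$ are independent and uniform on $Q$ centered points with spacing $1/Q$. The input constraint holds, and
\[
I(\bm X;\bm Y_j)\ge\operatorname{rank}(\mat L_j)\log g-O(1).
\]
For $j=2,3,4$, the vector $\mat L_j\bm X$ takes fewer than $2Q$ values given $\bm W$. Hence $I(\bm W;\bm Y_j)\ge\frac52\log g-O(1)$.

By Liouville's theorem, $|i+\theta i'|\ge c_\theta/Q$ for all integers $i,i'$, not both zero, with $|i'|\le Q$. The $Q^2$ values of $g(A'+\theta B')$ are thus separated by the constant $c_\theta>0$. Their conditional entropy given an observation in unit noise is bounded, so $I(\bm X;\bm Y_1|\bm W)\ge\log g-O(1)$. Finally, $I(\bm X;\bm Y_1)\ge4\log g-O(1)$ exceeds $R_0+R_1$. Superposition coding therefore achieves (\ref{eq:dof}).

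For the converse we require two lemmas. The first is a standard discretization. The second is an entropy sumset inequality of the kind developed in \cite{KatzTao,Tao}.

\begin{lem}\label{lem:quant}
Let $\mat L$ be an integer matrix, let $\bm Y^n$ be the output of the channel $g\mat L$, and let $\bar{\bm X}=\lfloor g\bm X^n\rfloor$ entrywise. For any $W$ and any input of finite power,
\[
|I(\bm X^n;\bm Y^n|W)-H(\mat L\bar{\bm X}|W)|\le c_{\mat L}\,n,
\]
where $c_{\mat L}$ depends only on $\mat L$.
\end{lem}
\begin{IEEEproof}
See Appendix \ref{app:quant}.
\end{IEEEproof}

\begin{lem}\label{lem:sumset}
Let $A,B$ be possibly dependent random vectors in $\mathbb Z^n$, and suppose that $H(A)$, $H(B)$ and $H(A+B)$ are at most $s<\infty$. For every integer $\theta\ge1$,
\[
H(A+\theta B)\le s+5(\theta-1)\bigl(2s-H(A,B)\bigr).
\]
The same holds if all entropies are conditioned on a variable $W$.
\end{lem}
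\begin{IEEEproof}
See Appendix \ref{app:sumset}.
\end{IEEEproof}

Let $\theta$ be an integer and suppose that (\ref{eq:dof}) is achievable for all large $g$. Condition all entropies on the common message and measure them in units of $n\log g$. We omit terms that vanish as $n\to\infty$ and then $g\to\infty$. Receivers $2,3,4$ have capacity $3\log g+O(1)$, so Fano's inequality and Lemma \ref{lem:quant} give
\[
H(\mat L_j\bar{\bm X})\le\tfrac12+\delta\quad(j=2,3,4),\qquad H(\bar{\bm X})\ge H(\mat L_1\bar{\bm X})\ge1-\delta .
\]
Each $\bar T_i$ is a component of two of the vectors $\mat L_2\bar{\bm X},\mat L_3\bar{\bm X},\mat L_4\bar{\bm X}$, and any two of these determine $\bar{\bm X}$. By submodularity, $H(\bar T_i)\le2(\frac12+\delta)-(1-\delta)=3\delta$. It follows that
\[
H(\bar A,\bar B)\ge H(\bar A+\theta\bar B)\ge1-10\delta .
\]
Lemma \ref{lem:sumset} with $s=\frac12+\delta$ gives $1-10\delta\le\frac12+\delta+60(\theta-1)\delta$, which is false for small $\delta$.
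\end{IEEEproof}

\section{Application: The Message Families with a Closed-Form Region}\label{sec:class}

We use the following result of Wilkie, known as the o-minimality of the real exponential field.

\begin{lem}[\cite{Wilkie}]\label{lem:wilkie}
Every definable subset of $\R$ is a finite union of points and intervals.
\end{lem}

\begin{thm}\label{thm:class}
Let $\M$ be a message family. Exclude the case in which $K=3$ and $\M$ consists of $\{1,2,3\}$ and one or more singletons. Then $\M$ has a closed-form region if and only if one of the following holds:
\begin{enumerate}
\item $\M$ has a single message;
\item all messages are private;
\item $K\le2$.
\end{enumerate}
If there are $S,S'\in\M$ with $|S|\ge2$ and $S'\not\subset S$, a closed form fails to exist already for parallel channels with $d=3$.
\end{thm}

\begin{IEEEproof}
In the first case the capacity is $\min_j\frac12\log|\mat I+\mat H_j\mat H_j^\T|$. In the second and third cases the capacity region is the convex hull of a union, over finitely many $d\times d$ covariance matrices and encoding orders, of sets bounded by log-determinants \cite{WSS,GN}. These regions are definable.

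Suppose that $S,S'\in\M$ satisfy $|S|\ge2$ and $S'\not\subset S$. Give the matrix $\mat H_0$ of (\ref{eq:channel}) to one receiver in $S'\setminus S$, the matrix $\mat H_2$ to one receiver in $S$, and the matrix $\mat H_1$ to all other receivers. Set all rates to zero except $R_{S'}=R_0$ and $R_S=R_1$. This is one of the four cases covered by Theorem \ref{thm:polygon}.

If the capacity region were definable, then so would be the function $R(\eps,u)$, since (\ref{eq:channel}) and (\ref{eq:c}) are definable in $(\eps,u)$. By (\ref{eq:polygon}), $\Pi$ would be definable, and so would the set of points of $(0,1)$ at which it is not differentiable. This set is $\{t_1^k:k\ge1\}$, contradicting Lemma \ref{lem:wilkie}.

Suppose now that there is no such pair $S,S'$ and that none of the three listed cases holds. Then some member of $\M$ is not a singleton, and every such member contains all receivers. Thus $\M$ consists of a common message and at least one private message, and $K\ge4$ by our exclusion. Use the channel (\ref{eq:four}), with receiver $1$ having a private message and with the matrix $g\mat L_1$ for any further receivers. If the region were definable, then $\Theta$ would be definable. By Theorem \ref{thm:four}, both $\Theta$ and its complement in $(1,\infty)$ are unbounded. This again contradicts Lemma \ref{lem:wilkie}.
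\end{IEEEproof}

\begin{rem}
The converses of Theorems \ref{thm:polygon} and \ref{thm:four} use only the diagonal of the covariance constraint. Both theorems, and the negative part of Theorem \ref{thm:class}, therefore hold also under per-antenna power constraints.
\end{rem}

\begin{rem}
Theorem \ref{thm:class} concerns formulas with finitely many real variables. It does not exclude a single-letter expression in which the optimization is over arbitrary distributions.
\end{rem}

\section{Summary}\label{sec:summary}

We derived a dimension-free property of the MMSE of a signal coupled to a nearly Gaussian vector. With the I-MMSE relationship, it determines a limiting section of the capacity region of a three-receiver parallel Gaussian BC, in which Hermite polynomials of every degree give distinct corners. Consequently, no extension of the ``single crossing point'' property can give a log-determinant formula for the compound parallel BC once degradedness is dropped. The rates involved are small in absolute terms, but the relative loss of Gaussian inputs is unbounded. Together with an arithmetic example, this shows that the known capacity formulas for the general MIMO Gaussian BC cannot be extended to any further message family, with one possible exception.

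That exception remains open: does the three-receiver MIMO Gaussian BC with a common message and private messages have a closed-form region?

\appendix[Proofs of Lemmas]

\subsection{Proof of Lemma \ref{lem:array}}\label{app:array}

We condition on $U$ throughout, and write $D(\cdot)$ for the average relative entropy with respect to the product measure in which every entry of row $i$ has the $i$th reference marginal.

Start from $V$ and expand the rows in the order $i=1,\ldots,m$. At stage $i$, let $E$ be the collection of all existing entries other than $V_i$. Put $V_i^1=V_i$ and draw $V_i^2,\ldots,V_i^L$ so that $V_i^1,\ldots,V_i^L$ are independent and identically distributed given $E$.

The new law is invariant under permutations of row $i$. If the old law is invariant under permutations of an earlier row, then so are the law of $E$ and the conditional law of $V_i$ given $E$, and hence so is the new law. This proves the first claim.

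By the chain rule, the relative entropy changes at this stage from $D(E)+D(V_i|E)$ to $D(E)+L\,D(V_i|E)$. Both terms are nonnegative, so it grows by a factor of at most $L$. After $m$ stages,
\[
I(V;V^*|U)=D(V,V^*)-D(V)-D(V^*)\le L^mD .
\]
\hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:quant}}\label{app:quant}

Let $\bm V=\mat L\bar{\bm X}$, with $\mat L$ applied at each time. Every coordinate of $\bm Y^n-\bm V$ is a standard Gaussian variable plus a term bounded by a constant that depends only on $\mat L$. The maximum entropy bounds under a second moment constraint give
\[
H(\bm V|\bm Y^n,W)\le H(\bm V-\lfloor\bm Y^n\rfloor)=O(n),\qquad
I(\bm X^n;\bm Y^n|\bm V,W)\le h(\bm Y^n-\bm V)-h(\bm N^n)=O(n).
\]
The claim follows from
\[
I(\bm X^n;\bm Y^n|W)=H(\bm V|W)-H(\bm V|\bm Y^n,W)+I(\bm X^n;\bm Y^n|\bm V,W).
\]
\hfill\IEEEQED

\subsection{Proof of Lemma \ref{lem:sumset}}\label{app:sumset}

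Put $\eta=2s-H(A,B)\ge0$, and let $A'$ be a conditionally independent copy of $A$ given $B$. Then
\[
H(A|B)\ge s-\eta,\qquad H(A,A',B)=H(A,B)+H(A|B)\ge3s-2\eta .
\]
If $F$ is a function of $V$ and also a function of $V'$, submodularity gives $H(F)\le H(V)+H(V')-H(V,V')$. We use this three times. Each time, $(V,V')$ determines $(A,A',B)$.
\begin{enumerate}
\item With $V=(A+B,A'+B)$ and $V'=(A,A')$, we obtain $H(A-A')\le s+2\eta$.
\item With $V=(A-A',B)$ and $V'=(A+B,A')$, we obtain $H(A-A'+B)\le s+4\eta$.
\item With $V=(A-A'+B,\,A'+\theta B)$ and $V'=(A,B)$, we obtain
\[
H(A+(\theta+1)B)\le s+4\eta+H(A+\theta B)-H(A|B)\le H(A+\theta B)+5\eta .
\]
\end{enumerate}
Induction from $H(A+B)\le s$ proves the inequality. For the conditional version, draw $A'$ given $(B,W)$ and condition every entropy on $W$.
\hfill\IEEEQED

\end{document}
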